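# ON THE FREENESS OF THE INTEGRAL LAWRENCE REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $m$-th Lawrence representation of the braid group $B_n$ is its action on the $m$-th homology of a $\mathbf Z^2$-cover of the configuration space of $m$ points in an $n$-punctured disc. Paoluzzi and Paris proved that for $m=2$ this homology is a free module over $\mathbf Z[q^{\pm1},t^{\pm1}]$. We show that it is also free for $m=3$, but not in general. It is not even projective when $m\ge4$ is even and $n\ge3$, and for every $m\geq 6$ it fails to be projective for some $n$. The obstruction is $2$-torsion in the homology of degree $m-1$. The proofs use Fox–Neuwirth cells and a calculus of cups and caps at roots of unity in characteristic $2$.

## 1. Introduction

Lawrence [11] constructed representations of the braid group $B_n$ from the homology of configuration spaces of $m$ points in an $n$-punctured disc. The case $m=2$ is the Lawrence–Krammer representation, which is faithful [2] [10]. The underlying module is the $m$-th homology of an abelian cover, and its natural coefficient ring is $\Lambda=\mathbf Z[q^{\pm1},t^{\pm1}]$. To write the action on this module by matrices over $\Lambda$, one needs to know that the module is free. For $m=2$ this is a theorem of Paoluzzi and Paris [14]; see also Bigelow [3]. For larger $m$ it is customary to use a substitute which is known to be free, such as Borel–Moore homology [4] [1] [12], a submodule of full rank [8], or a space of highest weight vectors for a suitable integral form of quantum $\mathfrak{sl}_2$ [9]. To our knowledge, the freeness of the homology itself has not been decided for any $m\ge3$.

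This paper shows that the theorem of Paoluzzi and Paris extends by one step and then fails. The module is free for $m=3$ by Theorem 1. By Theorem 2 it is not projective if $m-1=kd$ with $d\ge3$ odd and $n\ge3k$. This includes all even $m\ge4$ with $n\ge3$, so the smallest counterexample has four points and three punctures. Theorem 3 gives counterexamples for every $m\ge6$. The question of whether the module is free for all $n$ is thus answered for every $m$ except $m=5$, which we leave open.

Section 2 describes the homology as the kernel of an explicit matrix, and Section 3 treats $m=3$. The counterexamples in Section 5 come from finite submodules of the cokernel of that matrix. Section 4 provides the means of proving that these submodules are non-zero.

## 2. Generalities on the Lawrence representations

In this section we define the module and translate its freeness into a question about a cokernel.

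**Definition 1.** For $m\ge2$ and $n\geq 1$, let $C_{n,m}$ be the space of $m$-element subsets of $\mathbf C-\{1,\dots,n\}$. A loop in $C_{n,m}$ determines two integers: the total winding number of the $m$ points about the $n$ punctures, and the exponent sum of the $m$-strand braid that it traces in $\mathbf C$. Let $\tilde C_{n,m}$ be the corresponding $\mathbf Z^2$-cover, with deck group generated by $q$ and $\tau$. We put $t=-\tau$, which removes signs from the formulas below. The **Lawrence module** is $H_m(\tilde C_{n,m};\mathbf Z)$, regarded as a module over $\Lambda=\mathbf Z[q^{\pm1},t^{\pm1}]$.

**Definition 2.** Put
$$[a]=1+t+\dots+t^{a-1},\qquad \alpha_a=[a](1-qt^{a-1}).$$
Let $V$ be the free associative $\Lambda$-algebra on letters $e_0,e_1,e_2,\dots$. The **weight** $|u|$ of a word $u$ is the sum of its subscripts. Define a $\Lambda$-linear operator $E$ by $Ee_0=0$, $Ee_a=\alpha_ae_{a-1}$ and
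$$E(uv)=E(u)\,v+t^{|u|}\,u\,E(v).\tag{2.1}$$
Let $V_{n,m}$ be the span of the words with $n$ letters and weight $m$. The kernel and cokernel of $E:V_{n,m}\to V_{n,m-1}$ are denoted by $K_{n,m}$ and $Q_{n,m}$.

The next proposition is an integral form of a description that goes back to Schechtman and Varchenko [15]; compare [6] and [12]. For $m=2$ the factors $\alpha_1$ and $\alpha_2$ can be seen in the cell complex of Budney [5]. We give a proof because everything depends on having the correct lattice.

**Proposition 1.** $H_m(\tilde C_{n,m})\cong K_{n,m}$.

**Proof.** Following Fox and Neuwirth [7], sort the points of a configuration into horizontal rows. Record the sizes, in order, of the non-empty rows above and below the real axis. Record also the word in $y$ and $z$ that lists the points ($y$) and punctures ($z$) on the axis from left to right. The configurations with given data form an open cell, whose dimension is $m$ plus the number of rows off the axis. These cells compute compactly supported cohomology with local coefficients by a complex of finitely generated free $\Lambda$-modules
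$$\mathcal C^m\xrightarrow{\ \delta\ }\mathcal C^{m+1}\to\dots\to\mathcal C^{2m}.\tag{2.2}$$
By Poincaré duality its cohomology in degree $2m-i$ is $H_i(\tilde C_{n,m})$. In particular $H_m(\tilde C_{n,m})=\ker\delta$.

A basis of $\mathcal C^m$ is given by the words with $m$ letters $y$ and $n$ letters $z$. Orient each such cell by the left-to-right order of its points. Choose its lift by starting from a base configuration on a horizontal line in the upper half-plane, sliding the points along that line, and dropping them onto the axis.

An $(m+1)$-cell has a single row of $r$ points off the axis, and its faces in $C_{n,m}$ are the ways in which this row can land on the axis. For a given face, let $i$ count the pairs consisting of a landing point and a point already on the axis to its left. Let $j$ count the pairs consisting of a landing point and a puncture to its left. Compare this face with the one where the whole row lands at the far left. The orientations differ by $(-1)^i$. Sliding the row above the axis produces $i$ negative half twists and no winding. Sliding it below the axis produces $i$ positive half twists and winding number $j$. The incidence coefficient is therefore $t^{-i}$ in the first case and $t^iq^j$ in the second. (The opposite convention for the deck action inverts both variables, which does not affect our results.)

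The components of $\delta$ are thus operators $D_+^{(r)}$ and $D_-^{(r)}$ that delete $r$ letters $y$ in all possible ways, with these coefficients. For $r=1$ they are
$$D_+w=\sum_{w=uyv}t^{-|u|_y}\,uv,\qquad D_-w=\sum_{w=uyv}t^{|u|_y}q^{|u|_z}\,uv,$$
where $|u|_y$ and $|u|_z$ count letters. Summing over the $r!$ orders of deletion shows that $(D_\pm)^r$ is $[1][2]\cdots[r]\,D_\pm^{(r)}$, up to a power of $t$. Hence $\ker\delta=\ker D_+\cap\ker D_-$.

Define $z_0=z$ and $z_{a+1}=yz_a-t^az_ay$. Induction on $a$, using $\alpha_{a+1}=1-qt^{2a}+t\alpha_a$, gives
$$D_+z_a=0,\qquad D_-z_a=\alpha_az_{a-1}.$$
The product $y^bz_{a_1}\cdots z_{a_n}$ is a unit multiple of $y^bzy^{a_1}\cdots zy^{a_n}$ plus words in which some letters $y$ have moved to the left. These products therefore form a basis. The operator $D_+$ lowers $b$ by one and multiplies by $t^{1-b}[b]$, so its kernel is spanned by the products with $b=0$. Identify $e_{a_1}\cdots e_{a_n}$ with $q^{-\sum(i-1)a_i}z_{a_1}\cdots z_{a_n}$. Then the restriction of $D_-$ to $\ker D_+$ is $E$. $\square$

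Over the field of fractions $E$ is onto, so $K_{n,m}$ has rank $\binom{n+m-2}{m}$. For $n\le2$ it is a kernel of rank at most one over a unique factorization domain, and hence is free.

For every maximal ideal $\mathfrak m$, the localization $\Lambda_{\mathfrak m}$ is a regular local ring of dimension $3$. By the Auslander–Buchsbaum formula [13, Theorem 19.1], a finitely generated $\Lambda_{\mathfrak m}$-module has projective dimension $3$ if it has a non-zero element killed by a power of $\mathfrak m$, and projective dimension at most $2$ otherwise.

**Lemma 1.** Suppose that $(Q_{n,m})_{\mathfrak m}$ has a non-zero element killed by a power of $\mathfrak m$. Then $H_m(\tilde C_{n,m})$ is not projective, and $H_{m-1}(\tilde C_{n,m})$ contains a copy of $\Lambda/\mathfrak m$.

**Proof.** The module $(Q_{n,m})_{\mathfrak m}$ has projective dimension $3$, so its second syzygy $(K_{n,m})_{\mathfrak m}$ is not free. By Proposition 1 the latter is also a second syzygy of $(\operatorname{coker}\delta)_{\mathfrak m}$, which must then have projective dimension $3$. Hence $\Lambda/\mathfrak m$ embeds in $\operatorname{coker}\delta$. Its image in the free module $\mathcal C^{m+2}$ is zero, so it lies in the cohomology of (2.2) in degree $m+1$. $\square$

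## 3. Configurations of three points

Let $R=\mathbf Z[t^{\pm1}]$. This ring has global dimension $2$, so the kernel of a map between projective $R$-modules is projective. We also use Swan's theorem that finitely generated projective modules over a Laurent polynomial ring over $\mathbf Z$ are free [16].

**Theorem 1.** For every $n$, the module $H_3(\tilde C_{n,3})$ is free.

**Proof.** Assume $n\ge3$. Write $e_a^ie_b^j$ for the word with $e_a$ in place $i$, $e_b$ in place $j$ and $e_0$ elsewhere, and similarly for one or three places. The module $V_{n,2}$ has basis $x_i=e_2^i$ and $y_{ij}=e_1^ie_1^j$. For $i<j<k$,
$$\begin{aligned}
E(e_3^i)&=\alpha_3x_i, & E(e_2^ie_1^j)&=\alpha_2y_{ij}+t^2\alpha_1x_i,\\
E(e_1^ie_1^je_1^k)&=\alpha_1(y_{jk}+ty_{ik}+t^2y_{ij}), & E(e_1^ie_2^j)&=t\alpha_2y_{ij}+\alpha_1x_j.
\end{aligned}$$
Define two linear maps over $R$ by
$$\Gamma c=\sum_{i<j<k}c_{ijk}(y_{jk}+ty_{ik}+t^2y_{ij}),\qquad \Delta b=\sum_{i<j}b_{ij}(x_j-t^3x_i).$$
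Since $n\ge3$, the sum of coordinates identifies $\operatorname{coker}\Delta$ with $R/(1-t^3)$.

We first show that $\operatorname{im}\Gamma$ is projective. In $\operatorname{coker}\Gamma$, the relations with $i=1$ eliminate all generators except $w_j=y_{1j}$. The remaining relations become
$$(1+t)(w_k+tw_j+t^2w_i)=0,\qquad 2\le i<j<k\le n.$$
So $\operatorname{coker}\Gamma=R^{n-1}/(1+t)J$, where $J$ is spanned by the vectors $w_k+tw_j+t^2w_i$. For $n\le4$ the module $J$ is free of rank at most one. For $n\ge5$, comparing triples that differ only by replacing an index $l$ with $l+1$ shows that all $w_l$ are equal modulo $J$. Then $R^{n-1}/J\cong R/([3])$, and again $J$ is projective. Thus $\operatorname{coker}\Gamma$ has projective dimension at most one, as required. It follows that
$$L=\{\beta:(1+t)\beta\in\operatorname{im}\Gamma\}$$
is projective, being the kernel of $(\beta,w)\mapsto(1+t)\beta-w$ on $R^{\binom n2}\oplus\operatorname{im}\Gamma$.

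Now consider an element
$$v=\sum u_i\,e_3^i+\sum b'_{ij}\,e_2^ie_1^j+\sum b_{ij}\,e_1^ie_2^j+\sum c_{ijk}\,e_1^ie_1^je_1^k.$$
Since $\alpha_1$ is coprime to $\alpha_2$ and $\alpha_3$, we have $Ev=0$ exactly when $u=\alpha_1u'$ and $b'+tb=\alpha_1\beta$ for some $u'$ and $\beta$ satisfying
$$\Gamma c=-\alpha_2\beta,\qquad \Delta b=-\alpha_3\sum_i u'_ix_i-t^2\alpha_1\sum_{i<j}\beta_{ij}x_i.$$
The element $1-qt$ is not a zero divisor on $(\operatorname{coker}\Gamma)\otimes_R\Lambda$. So the first equation can be solved for $c$ exactly when $\beta\in L\otimes_R\Lambda$. The second can be solved for $b$ exactly when $(\beta,u')$ is in the kernel of
$$\sigma:(L\otimes_R\Lambda)\oplus\Lambda^n\to\Lambda/(1-t^3),\qquad \sigma(\beta,u')=\alpha_3\sum u'_i+t^2\alpha_1\sum\beta_{ij}.$$
This gives an exact sequence
$$0\to(\ker\Gamma\oplus\ker\Delta)\otimes_R\Lambda\to K_{n,3}\to\ker\sigma\to0,$$
whose first term is projective.

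The coordinates of $\Gamma c$ add up to a multiple of $[3]$. The same holds for each $\beta\in L$, as $[3]$ is coprime to $1+t$. Also $\alpha_3\equiv[3]\alpha_1$ modulo $1-t^3$. The image of $\sigma$ is therefore generated by $[3]\alpha_1$, and is isomorphic to $\Lambda/(1-t)$. This has projective dimension one, so $\ker\sigma$ is projective. Hence $K_{n,3}$ is projective, and so it is free. $\square$

## 4. Words at a root of unity

In Section 4.1 we construct an invariant linear form on words, and in Section 4.2 a small module in which to detect elements of the cokernel. Throughout, $d\ge3$ is odd and $A=\Lambda_{\mathfrak m}$, where the residue field $\mathbf F$ has characteristic $2$ and $t$ has order $d$ in $\mathbf F$. We also write $\mathfrak m$ for the maximal ideal of $A$.

### 4.1. *Cups and caps*

What follows is the familiar Temperley–Lieb calculus for the $(d-1)$-dimensional representation of quantum $\mathfrak{sl}_2$ at a root of unity. We prove what is needed directly.

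**Definition 3.** Let $S$ be the free $A$-module on letters $f_1,\dots,f_{d-1}$, where $f_a$ has weight $a$. Put $Nf_1=0$ and $Nf_a=f_{a-1}$ for $a>1$, and extend $N$ to words by the rule (2.1). The **cup** is
$$\omega=\sum_{a=1}^{d-1}\beta_af_af_{d-a},\qquad \beta_a=(-1)^at^{a(a-1)/2}.$$
The **cap form** $F$ is defined by
$$F(f_{a_1}f_{d-a_1}\cdots f_{a_l}f_{d-a_l})=\gamma_{a_1}\cdots\gamma_{a_l},\qquad \gamma_a=(-1)^at^{-a(a+1)/2},$$
for $l\geq 0$, and is zero on all other words.

The identities $\beta_{a+1}+t^a\beta_a=0$ and $\gamma_{a-1}+t^a\gamma_a=0$ give
$$N\omega=0,\qquad F\circ N=0\qquad\text{over }A.\tag{4.1}$$
In $\mathbf F$ we have $\gamma_a\beta_{d-a}=t^{d(d-2a-1)/2}=1$ and $\sum\beta_a\gamma_a=\sum_{a=1}^{d-1}t^{-a}=1$. Hence
$$F(\omega)=1,\qquad F(f_a\,\omega\,v)=F(f_a\,v)\qquad\text{over }\mathbf F.\tag{4.2}$$

We also need operators that insert or delete a letter. If $u$ has $p$ letters, put
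$$\iota_p(uv)=t^{|u|}uf_{d-1}v,\qquad \partial_{p+1}(uf_av)=\begin{cases}t^{|u|}uv&a=1,\\0&a>1.\end{cases}$$

**Lemma 2.** Let $c\in S^{\otimes r}\otimes\mathbf F$ satisfy $Nc=0$. Then the elements $F(\iota_pc)$ for $0\le p\le r$ and $F(\partial_pc)$ for $1\le p\le r$ are all equal. Their common value $\nu(c)$ is zero if $r$ is even.

**Proof.** We work over $\mathbf F$. The form $F$ vanishes on words of odd length, so we may assume $r=2l+1$.

We use two facts about tensor products of graded spaces, with $N$ acting by (2.1). First, if $N^d=0$ on each factor then $N^d=0$ on the product. This follows from the Gaussian binomial theorem, as $t$ has order $d$. Second, $\dim\ker N$ on the product is at most $\dim\ker N$ on any one factor times the product of the dimensions of the others. This is seen by filtering by the total weight of the other factors.

By (4.1) and (4.2) there is an $N$-invariant graded splitting $S\otimes S=\mathbf F\omega\oplus P$, where $P=\ker F$ has dimension $d(d-2)$. The kernel of $N$ has dimension at most $d-1$ on $S\otimes S$, and so at most $d-2$ on $P$. Therefore, on any tensor product of copies of $S$, $\mathbf F\omega$ and $P$ with at least one factor $P$, the kernel has at most $1/d$ of the total dimension. All Jordan blocks of $N$ on such a product have size $d$, so that $\ker N=\operatorname{im}N^{d-1}$ there. Expanding $S^{\otimes r}=S\otimes(\mathbf F\omega\oplus P)^{\otimes l}$ gives
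$$\ker N=\mathbf F\,f_1\omega^l+\operatorname{im}N^{d-1}.$$

Enlarge the $p$-th factor by a letter $f_0$ of weight $0$, with $Nf_1=f_0$ and $Nf_0=0$. The $d$-th power of the enlarged operator is still zero, which says that $\sum_iN^i\partial_pN^{d-1-i}=0$. Since $FN=0$, we get $F\partial_pN^{d-1}=0$. Similarly, insert a factor $S\oplus\mathbf Ff_d$ with $Nf_d=f_{d-1}$ after the $p$-th place. Using $t^d=1$, the same argument gives $F\iota_pN^{d-1}=0$.

It remains to evaluate the forms on $c=f_1\omega^l$. By (4.2), any cup that is not altered by the operator can be discarded. In $\mathbf F$ we have $\beta_1=\gamma_{d-1}=1$, $\beta_{d-1}=t$ and $\gamma_1=t^{-1}$. The values are as follows.

| Operation | Value |
|---|---|
| insert before the initial $f_1$ | $\gamma_{d-1}$ |
| insert after the initial $f_1$ or after a cup | $t\gamma_1$ |
| insert inside a cup | $t^d\beta_{d-1}\gamma_1\gamma_{d-1}$ |
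| delete the initial $f_1$ | $1$ |
| delete the first letter of a cup | $t\beta_1\gamma_1$ |
| delete the second letter of a cup | $t^d\beta_{d-1}\gamma_1$ |

All six values equal $1$. $\square$

### 4.2. *A test module*

Suppose that $g,s,h\in A$ satisfy
$$\mathfrak m=(2,g,s),\qquad h=u_1g+u_2s\quad\text{with }u_1,u_2\text{ units}.\tag{4.3}$$
Then $2,g,s$ are linearly independent modulo $\mathfrak m^2$. Moreover, a prime ideal that contains $h$ and $gs$ contains both $g$ and $s$.

**Definition 4.** Let $B$ be the module over $A/(2,\mathfrak m^2)$ with generators $X,Y$ and relations
$$hX=0,\qquad gY=0,\qquad gX=sY.$$

The submodule $\mathfrak mB$ is the quotient of the vector space with basis $gX,sX,gY,sY$ by these three relations. It is one-dimensional, and is spanned by $Z=gX=sY$. Write $\bar E$ for the reduction of $E$ modulo $\mathfrak m$.

**Lemma 3.** Let $\lambda:V_{n,m-1}\otimes A\to B$ be $A$-linear. Suppose that $\lambda E$ takes values in $\mathfrak mB$, and that the induced map $V_{n,m}\otimes\mathbf F\to\mathfrak mB$ vanishes on $\ker\bar E$. If $\xi\in\mathfrak m(V_{n,m-1}\otimes A)$ and $\lambda(\xi)\ne0$, then $\xi\notin\operatorname{im}E$.

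**Proof.** If $\xi=Ev$, then the reduction of $v$ lies in $\ker\bar E$, so $\lambda(\xi)=0$. $\square$

## 5. The failure of freeness

In this section all modules are localized at $\mathfrak m$, and $\equiv$ denotes congruence modulo $\operatorname{im}E$. Call an element of $V\otimes A$ **finite** if its class modulo $\operatorname{im}E$ is killed by a power of $\mathfrak m$. By Lemma 1, we are looking for finite elements outside $\operatorname{im}E$.

The rule (2.1) has two useful consequences. If $Ev=0$, then right multiplication by $v$ preserves $\operatorname{im}E$, and so carries finite elements to finite elements. Also $uE(v)\equiv-t^{-|u|}E(u)v$, and iteration gives
$$u\,E^r(v)\equiv0\qquad\text{if }E^ru=0.\tag{5.1}$$

We shall always rescale the letter $e_a$ by dividing it by those of $\alpha_1,\dots,\alpha_a$ that are units of $A$. This replaces each unit $\alpha_a$ by $1$ and leaves the others unchanged.

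**Theorem 2.** Let $m=kd+1$, where $k\ge1$ and $d\ge3$ is odd, and let $n\ge3k$. Then $H_m(\tilde C_{n,m})$ is not projective, and $H_{m-1}(\tilde C_{n,m})$ has $2$-torsion.

**Proof.** Let $\mathfrak m$ be a maximal ideal containing $2$, $1-q$ and the $d$-th cyclotomic polynomial in $t$. Then $t$ has order $d$ in $\mathbf F$, and $\alpha_2,\dots,\alpha_{d-1}$ are units. Put $g=\alpha_1$, $s=\alpha_d$ and $h=\alpha_{d+1}$. The element $s$ is a unit multiple of $t^d-1$, which is square-free modulo $2$, and
$$h=[d+1]\big((1-t^d)+t^dg\big).$$
So (4.3) holds. Call the rescaled letters $f_0,f_1,\dots$. They satisfy
$$Ef_1=gf_0,\qquad Ef_a=f_{a-1}\quad(1<a<d),\qquad Ef_d=sf_{d-1},\qquad Ef_{d+1}=hf_d.$$

*A finite element.* Consider words with three letters. Superscripts denote places, as in Section 3. Put $x_i=f_d^i$ and $\xi=gx_1$. We exhibit three elements that kill $\xi$ modulo $\operatorname{im}E$.

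First, $hx_1=E(f_{d+1}^1)$, so $h\xi\equiv0$. Second, $E^{d+1}(f_1f_d)=[d+1]\,g^2s\,f_0f_0$ and $E^{d+1}f_d=0$, so (5.1) gives $gs\,\xi\equiv0$. For the third, fix $i<j$ and put $y_a=f_a^if_{d-a}^j$. Applying $E$ to $f_a^if_{d+1-a}^j$ for $1\le a\le d$ gives
$$gx_j+ts\,y_1\equiv0,\qquad y_{a-1}+t^ay_a\equiv0\quad(1<a<d),\qquad s\,y_{d-1}+t^dgx_i\equiv0.$$
As $d$ is odd, these combine to $gx_j\equiv\theta\,gx_i$, where $\theta=-t^{d(d+1)/2}$. Using all three pairs $i<j$, we obtain $\theta\xi\equiv gx_3\equiv\theta^2\xi$. Hence $(1-\theta)\xi\equiv0$.

A prime containing $h$, $gs$ and $1-\theta$ contains $g$ and $s$. It then contains $t^d-1$, and therefore $2$. So it is $\mathfrak m$, and $\xi$ is finite.

*Raising the weight.* Put $\omega_{ij}=\sum_{a=1}^{d-1}\beta_af_a^if_{d-a}^j$ and $\eta=t^{d(d-1)/2}$. Then $E\omega_{ij}=g(\eta f_{d-1}^i-f_{d-1}^j)$. Since $s$ divides $\eta-1$, we may define
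$$\kappa=\omega_{12}+\omega_{23}-\omega_{13}-g\,\frac{\eta-1}{s}\,x_2,$$
and $E\kappa=0$. Consequently
$$\xi'=\xi\,\kappa^{k-1}\,(f_0)^{n-3k}\in V_{n,m-1}\otimes A$$
is finite. It remains to show that $\xi'\notin\operatorname{im}E$.

*Detection.* For a word $w$ in $f_0,\dots,f_d$, let $\bar w$ be the result of deleting all letters $f_0$ and $f_d$. Define
$$\lambda(w)=\begin{cases}F(\bar w)\,Y&\text{if $w$ has no letter }f_d,\\ t^{d\,r(w)}F(\bar w)\,X&\text{if $w$ has exactly one letter }f_d,\end{cases}$$
where $r(w)$ is the total weight of the letters to the right of $f_d$. Let $\lambda$ vanish on all other words, including those with a letter $f_a$ for $a>d$.

The terms of $Ew$ that lower one of $f_2,\dots,f_{d-1}$ together contribute nothing to $\lambda Ew$. This follows from $FN=0$, because the factor $t^{d\,r(w)}$ compensates for the weight of the deleted $f_d$ in (2.1). The other terms give the following.

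* If $w$ has a letter $f_a$ with $a>d$, then $\lambda Ew$ is a multiple of $hX=0$. Assume from now on that it has none.
* If $w$ has no letter $f_d$, then $\lambda Ew$ is a multiple of $gY=0$.
* If $w$ has one letter $f_d$, standing after $p$ letters of $\bar w$, then
$$\lambda Ew=\Big(F(\iota_p\bar w)+\sum_{j}F(\partial_j\bar w)\Big)Z.$$
* If $w$ has two letters $f_d$, standing after $p$ and $p'$ letters of $\bar w$, then
$$\lambda Ew=\big(F(\iota_p\bar w)+F(\iota_{p'}\bar w)\big)\,sX.$$
* If $w$ has three or more letters $f_d$, then $\lambda Ew=0$.

In particular $\lambda E$ takes values in $\mathfrak mB$.

The *pattern* of a word records which of the sets $\{0\}$, $\{1,\dots,d-1\}$, $\{d\}$, $\{d+1,\dots\}$ contains each of its subscripts. The operator $\bar E$ preserves patterns, so its kernel is spanned by elements with a single pattern. On patterns with no subscript above $d$, the map $w\mapsto\bar w$ identifies $\bar E$ with $N$.

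Take an element of $\ker\bar E$ with such a pattern, and let $c\in S^{\otimes r}\otimes\mathbf F$ be its image. By Lemma 2, the two displayed formulas take the values $(r+1)\nu(c)Z$ and $2\nu(c)sX$. Both are zero, since $\mathbf F$ has characteristic $2$ and $\nu(c)=0$ for $r$ even. So Lemma 3 applies.

Modulo $\mathfrak m$, deleting the letters $f_0$ turns $\kappa$ into $\omega$. Hence $\lambda(\xi')=F(\omega^{k-1})\,gX=Z\ne0$, and $\xi'\notin\operatorname{im}E$. The theorem follows from Lemma 1. $\square$

Theorem 2 says nothing when $m-1$ is a power of $2$. A second maximal ideal reaches these values, apart from $m=5$.

**Theorem 3.** Let $m\ge6$, and let $n=2m-9$ or $n=2m-8$. Then $H_m(\tilde C_{n,m})$ is not projective, and $H_{m-1}(\tilde C_{n,m})$ has $2$-torsion.

**Proof.** Take $d=3$ and $\mathfrak m=(2,[3],1-qt)$. Now $\alpha_1$ and $\alpha_4$ are units, while $g=\alpha_2$ and $s=\alpha_3$ are unit multiples of $1-qt$ and $[3]$. With
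$$h=\alpha_5=[5]\big((1-qt)+qt(1-t)[3]\big),$$
condition (4.3) holds.

Rename the rescaled letter $e_a$ as $f_{a+1}$ and give it weight $a+1$. Multiply each basis word $e_{a_1}\cdots e_{a_n}$ by $t^{\sum(i-1)a_i}$. Then (2.1) holds for the new words and the new weights, and so do its two consequences above. The module $V_{n,m}$ is now spanned by the words with $n$ letters and weight $m+n$, and
$$Ef_1=0,\quad Ef_2=f_1,\quad Ef_3=gf_2,\quad Ef_4=sf_3,\quad Ef_5=f_4,\quad Ef_6=hf_5.$$
We abbreviate $f_af_bf_c$ to $(abc)$, and similarly for two letters. The cup $\omega=t(21)-(12)$ satisfies $E\omega=0$.

*A finite element.* We claim that $\xi=gf_5\omega$ is finite. First, $hf_5\omega=E(f_6\omega)$, so $h\xi\equiv0$. Next,
$$\begin{aligned}
E^5(44)&=t^2[5](1+t^2)\,g^2s^2\,U, & U&=(12)+t^4(21),\\
E^5(35)&=t^3[5]\,g^2s\,U', & U'&=(1+t^2)(12)+t^5(21).
\end{aligned}$$
Here $[5]$ and $1+t^2$ are units, and $[3]U-(1+t)U'=t^3\omega$. So $g^2s^2\omega\in\operatorname{im}E^5$, and (5.1) gives $gs^2\xi\equiv0$.

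Any prime containing the annihilator of the class of $\xi$ therefore contains $\mathfrak p=(g,s)$. As $A/\mathfrak p$ is a discrete valuation ring, such a prime is $\mathfrak p$ or $\mathfrak m$. It remains to show that $\xi$ vanishes in $(Q_{3,6})_{\mathfrak p}$. We now compute in that module, where $2$ is invertible.

For $i\ne j$, let $y_{ij}$ be $g$ times the word with $f_5$ in place $i$, $f_2$ in place $j$ and $f_1$ in the remaining place. Let $W$ be the span of these six classes. With indices modulo $3$, put $\xi_i=y_{i,i-1}-t\,y_{i,i+1}$, so that $\xi_1=-\xi$. Applying $E$ to $(351)$, $(531)$, $(252)$ and $(522)$ gives
$$(341)=-t^{-3}y_{21},\qquad (431)=-t^5y_{12},$$
$$g\,(242)=-t^{-2}y_{23}-t^5y_{21},\qquad g\,(422)=-t^5y_{13}-t^7y_{12}.$$
Applying $E$ to $(342)-t^3(432)$ and to $(441)$ gives
$$g\,(242)-t^7g\,(422)+t^7(341)-t^{10}(431)=0,\qquad s\big((341)+t^4(431)\big)=0.$$
Substitute the first four relations into the last two and reduce the coefficients modulo $[3]$. The result is the case $i=1$ of
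$$\xi_i+\xi_{i+1}\in sW,\qquad s(y_{i,i+1}+y_{i+1,i})\in s^2W.\tag{5.2}$$

The other cases follow by symmetry. Send $(abc)$ to $t^{-8a}(bca)$ in weight $9$ and to $t^{-9a}(bca)$ in weight $8$. This commutes with $E$ by (2.1), and takes $y_{ij}$ to $y_{i-1,j-1}$ times a power of $t^3$.

The first three relations in (5.2) give $2\xi_i\in sW$, so $\xi_i\in sW$. In $sW/s^2W$ we then have
$$s\,y_{i,i+1}=-s\,y_{i+1,i}=-t\,s\,y_{i+1,i+2}.$$
Going once around the cycle shows that these classes are killed by $1+t^3$, which is a unit at $\mathfrak p$. Hence $sW=s^2W$, and $sW=0$ by Nakayama's lemma. So $\xi_1=0$, which proves the claim.

It follows that $\xi\omega^{m-6}$ and $\xi'=\xi\omega^{m-6}f_1$ are finite. They lie in $V_{n,m-1}\otimes A$ for $n=2m-9$ and $n=2m-8$ respectively. If the first were in $\operatorname{im}E$, the second would be too. So it suffices to show that $\xi'\notin\operatorname{im}E$.

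*Detection.* Call the letters $f_3,f_4,f_5$ exceptional. For a word $w$ in $f_1,\dots,f_5$, form $\bar w$ by deleting each $f_3$ and replacing $f_4,f_5$ by $f_1,f_2$. For each exceptional letter take the weight of the part of $\bar w$ strictly to its right, and let $r(w)$ be the sum of these weights. Define
$$\lambda(w)=\begin{cases}t^{3r(w)}F(\bar w)\,Y&\text{if the exceptional letters are exactly two copies of }f_3,\\ t^{3r(w)}F(\bar w)\,X&\text{if there is one exceptional letter, and it is $f_4$ or $f_5$},\end{cases}$$
and let $\lambda$ vanish on all other words.

As before, $FN=0$ shows that the terms of $Ew$ which lower $f_2$ or $f_5$ together contribute nothing to $\lambda Ew$. A word with three letters $f_3$ gives a multiple of $gY=0$. A word with a subscript above $5$ gives a multiple of $hX=0$. The only remaining words for which $\lambda Ew$ can be non-zero have exactly two exceptional letters, one $f_3$ and one of $f_4,f_5$. If the former stands after $p$ letters of $\bar w$ and the latter becomes the $p'$-th letter of $\bar w$, then
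$$\lambda Ew=F(\iota_p\bar w)\,gX+F(\partial_{p'}\bar w)\,sY.$$

Define patterns using the sets $\{1,2\}$, $\{3\}$, $\{4,5\}$, $\{6,\dots\}$. The operator $\bar E$ preserves them, and on the patterns just described it is identified with $N$. By Lemma 2, the value of $\lambda E$ on an element of $\ker\bar E$ with such a pattern is $2\nu(c)Z=0$. So Lemma 3 applies. Finally, (4.2) gives
$$\lambda(\xi')=F(f_2\,\omega^{m-5}f_1)\,gX=F(f_2f_1)\,Z=Z\ne0.$$
Hence $\xi'\notin\operatorname{im}E$, and Lemma 1 completes the proof. $\square$

Theorems 1, 2 and 3, together with the theorem of Paoluzzi and Paris for $m=2$, give the following.

**Corollary 1.** Let $m\ge2$ and $m\ne5$. The Lawrence module $H_m(\tilde C_{n,m})$ is free for all $n$ if and only if $m\le3$.

In particular, the bases of cycles that exist for the Lawrence–Krammer representation have no analogue for $m=4$ and $n\ge3$. The failure cannot be seen with rational coefficients. The ring $\mathbf Q[q^{\pm1},t^{\pm1}]$ has global dimension $2$, so $K_{n,m}\otimes\mathbf Q$ is always projective, and hence free by [16]. We do not know whether $H_5(\tilde C_{n,5})$ is free for all $n$, nor, for odd $m\ge7$, the exact set of $n$ for which freeness fails.
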